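\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbH}{\mathbb H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
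\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}

\title{Unitary vertex algebras and chiral Wightman fields without M\"obius covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Wightman field theories on the real line, assumed covariant only under translations, are equivalent to vertex algebras with a positive functional and a set of generators.
M\"obius symmetry, which is a hypothesis of the earlier equivalences, then becomes a conclusion.
Dilation-covariant theories with finite-dimensional weight spaces correspond exactly to unitary M\"obius vertex algebras.
Without dilations or any finiteness condition, every theory affiliated with a local net of von Neumann algebras embeds in a unitary M\"obius vertex algebra.
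An explicit example shows that the hypothesis of a net cannot be dropped.
As an application we construct vertex algebras for dual nets.
\end{abstract}

\tableofcontents

\section{Introduction}

A chiral quantum field can be described as a formal power series or as an operator-valued distribution.
Raymond, Tanimoto and Tener \cite{RTT22} proved that these descriptions agree in the presence of M\"obius symmetry: unitary M\"obius vertex algebras correspond to Wightman theories on the circle with finite-dimensional weight spaces and uniformly bounded order.
Carpi and the same authors \cite{CRTT} later removed the last two conditions, as well as unitarity.
Both results assume that the fields are defined on the circle and are covariant under the whole M\"obius group.

In this article we remove that assumption in the unitary case.
We consider Wightman fields on the real line whose only given symmetry is translation.
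There are many such theories without scale invariance, for example the generalized free fields of Yngvason \cite{Yng94} and the ground state representations of the Virasoro field constructed by Tanimoto \cite{Tan18}, following \cite{BS90}.
Our results are as follows.
\begin{enumerate}
\item Wightman theories on $\bbR$ are equivalent to what we call \emph{positive vertex algebras}, equipped with a set of generators (Theorem \ref{thm:equivalence}). No further hypothesis is made on either side.
\item Under this equivalence, the dilation-covariant theories with finite-dimensional weight spaces correspond exactly to the unitary M\"obius vertex algebras of \cite{RTT22} (Theorem \ref{thm:dilation}). Thus scale invariance implies M\"obius invariance, with no stress-energy tensor and no analytic condition.
\item If a Wightman theory on $\bbR$ is affiliated with a local net of von Neumann algebras, then its fields are finite sums of derivatives of quasi-primary fields of a unitary M\"obius vertex algebra (Theorem \ref{thm:net}). Neither dilations nor finiteness are assumed. The hypothesis is necessary if the quasi-primary fields are to be affiliated with a net in their turn.
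\item The statement one would most like, that \emph{every} Wightman theory on $\bbR$ embeds in a unitary M\"obius vertex algebra, is false (Theorem \ref{thm:example}).
\end{enumerate}
Two questions that we have not been able to settle are recorded in Remark \ref{rem:open}.

Several ingredients come from earlier work.
Rationality of correlation functions is derived from locality and positivity of energy in the manner of Nikolov and Todorov \cite{NT01}, who assume conformal invariance, and the passage from rational amplitudes to a vertex algebra is close to \cite{GG00}.
The M\"obius group in the third result is that of the dual net of Guido, Longo and Wiesbrock \cite{GLW98}, which rests on Borchers' theorem \cite{Bor92} and was applied to ground states in \cite{Tan18}.
Their theorem concerns bounded operators and does not say how the new symmetry acts on fields.
We show that it splits each field into finitely many quasi-primary pieces, using an analytic continuation in the spirit of \cite{FJ96}, and that these pieces can be multiplied.
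The construction of vertex operator algebras from nets in \cite{HT25} requires diffeomorphism covariance, which is not available here.

Section \ref{sec:formulations} introduces the two formulations, and Section \ref{sec:equivalence} proves that they are equivalent.
Section \ref{sec:dilations} treats dilation-covariant theories.
Section \ref{sec:nets} treats theories affiliated with nets, and ends with the application to dual nets and the counterexample.
Two general lemmas are proved in the appendix.

\section{Two formulations of chiral field theory}\label{sec:formulations}

\subsection{Wightman fields on the line}\label{sec:wightman}

Inner products are linear in the first variable.
A \textbf{vacuum representation} $(\cH,U,\Omega)$ is a Hilbert space with a unitary group $U(t)=e^{itP}$ and a unit vector $\Omega$ such that $P\ge0$ and $\ker P=\bbC\Omega$.
For a Schwartz function $f$ we put $f^t(x)=f(x-t)$, $\hat f(p)=\int f(x)e^{ipx}dx$ and $\norm f_s=\max_{k\le s}\sup_x(1+|x|)^s|f^{(k)}(x)|$.

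\begin{defn}
A \textbf{Wightman theory on $\bbR$} consists of a vacuum representation, a dense subspace $\cD\subset\cH$, and a set $\cF$ of linear maps $\varphi:\mathscr S(\bbR)\to\End(\cD)$ whose matrix elements are tempered distributions, such that:
\begin{enumerate}[{(W}1{)}]
\item \textbf{Covariance}: $U(t)\cD=\cD$ and $U(t)\varphi(f)U(t)^*=\varphi(f^t)$.
\item \textbf{Hermiticity}: $\varphi(\bar f)\subset\varphi(f)^*$.
\item \textbf{Locality}: $\varphi_1(f)$ and $\varphi_2(g)$ commute when $f$ and $g$ have disjoint compact supports.
\item \textbf{Vacuum}: $\cD$ contains $\Omega$ and is spanned by the vectors $\varphi_1(f_1)\cdots\varphi_n(f_n)\Omega$, $n\ge0$.
\end{enumerate}
\end{defn}

A family closed under adjoints can be replaced by its real and imaginary parts, so (W2) is no restriction.
We use two standard consequences of the axioms \cite[Chapters 2--4]{SW64}.
First, for given fields there are $C$ and $s$ such that
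\begin{equation}\label{eq:tempered}
\norm{\varphi_1(f_1)\cdots\varphi_n(f_n)\Omega}\le C\norm{f_1}_s\cdots\norm{f_n}_s .
\end{equation}
Second, if $X$ is a product of smeared fields and $\chi\in\cH$, then $\ip{X\varphi_1(x_1)\cdots\varphi_n(x_n)\Omega,\chi}$ is the boundary value of a holomorphic function on the tube
\[
\mathcal T_n=\{z\in\bbC^n: 0<\im z_1<\dots<\im z_n\}.
\]
A boundary value from $\mathcal T_n$ that vanishes on a nonempty open set is zero.
We call this the \textbf{Reeh--Schlieder argument}.

\subsection{Positive vertex algebras}

Vertex algebras $(\cV,Y,\Omega,T)$ are as in \cite{Kac98}, and are not assumed to be graded.
We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$.
A subset generates $\cV$ if products of its modes, applied to $\Omega$, span $\cV$.

\begin{defn}
A \textbf{positive vertex algebra} is a vertex algebra $\cV$ with an antilinear involutive automorphism $\Theta$ and a linear functional $\omega$ such that:
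\begin{enumerate}[{(P}1{)}]
\item $\omega(\Omega)=1$, $\omega(Ta)=0$ and $\omega(\Theta a)=\overline{\omega(a)}$.
\item $\omega(a_{(-1)}b)=\omega(a)\omega(b)$.
\item The polynomials
\[
\rho_{a,b}(p)=i\sum_{n\ge0}\omega\big((\Theta b)_{(n)}a\big)\frac{(ip)^n}{n!}
\]
satisfy $\rho_{a,a}(p)\ge0$ for $p>0$, and $\rho_{a,a}$ is the zero polynomial only if $a\in\bbC\Omega$.
\end{enumerate}
A vector is \textbf{real} if it is fixed by $\Theta$.
\end{defn}

Thus $\omega$ is a real character of Zhu's $C_2$-algebra at which the $\lambda$-bracket is positive.

For the moment let $\omega$ be any functional on a vertex algebra with $\omega\circ T=0$, and let $A=(a^1,\dots,a^n)$ be a list of vectors.
Suppose that $\omega(Y(a^1,z_1)\cdots Y(a^n,z_n)\Omega)$ is the expansion in $|z_1|>\dots>|z_n|$ of a rational function with poles only on the diagonals $z_j=z_k$.
We call that function the \textbf{correlation function} $W(A,z)=W(a^1,z_1;\dots;a^n,z_n)$.
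It is translation invariant, and by locality it is symmetric in the pairs $(a^j,z_j)$.
The product formula for $Y(a_{(k)}b,w)$ gives
\begin{equation}\label{eq:residue}
W(a_{(k)}b,w;B,y)=\Res_{z=w}\,(z-w)^k\,W(a,z;b,w;B,y),
\end{equation}
as in \cite[\S3]{FHL93}.
In particular, if correlation functions exist for lists from a generating set, they exist for all lists.
Iterating \eqref{eq:residue} yields the absolutely convergent Laurent expansion
\begin{equation}\label{eq:ope}
W(A,z;B,y)=\sum_{k\in\bbZ^n}W\big(a^1_{(k_1)}\cdots a^n_{(k_n)}\Omega,w;B,y\big)\prod_j(z_j-w)^{-k_j-1}
\end{equation}
in the region $\min_l|y_l-w|>|z_1-w|>\dots>|z_n-w|>0$.
We write $\bbH$ for the upper half-plane.

\begin{lem}\label{lem:twopoint}
In a positive vertex algebra all correlation functions exist, and for $z,w\in\bbH$
\begin{equation}\label{eq:twopoint}
W(a,z;\Theta b,\bar w)=\omega(a)\overline{\omega(b)}+\int_0^\infty e^{ip(z-\bar w)}\rho_{a,b}(p)\,dp .
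\end{equation}
In particular $\rho_{Ta,b}(p)=ip\,\rho_{a,b}(p)$.
\end{lem}
\begin{proof}
Since $k!\,a_{(-k-1)}=(T^ka)_{(-1)}$, (P1) and (P2) give
\[
\omega(Y(a,z)v)=\omega(a)\omega(v)+\sum_{k\ge0}\omega(a_{(k)}v)z^{-k-1}.
\]
Take $v=Y(b^1,w_1)\cdots Y(b^n,w_n)\Omega$ and commute $a_{(k)}$ to the right.
The result is $\omega(a)W(B,w)$ plus the finite sum, over $j$ and $k\ge0$, of $(z-w_j)^{-k-1}$ times the correlation function in which $b^j$ is replaced by $a_{(k)}b^j$.
Existence follows by induction on $n$.
Formula \eqref{eq:twopoint} follows from $(\bar w-z)^{-k-1}=\frac{i^{k+1}}{k!}\int_0^\infty p^ke^{ip(z-\bar w)}dp$.
Note that (P3) has not been used.
\end{proof}

\subsection{Unitary M\"obius vertex algebras}

We follow \cite{RTT22}, except that, as in \cite{CRTT}, weight spaces may be infinite-dimensional.
A \textbf{M\"obius vertex algebra} is a vertex algebra with a representation $L_{-1}=T,L_0,L_1$ of $\mathfrak{sl}_2$ annihilating $\Omega$, such that $\cV=\bigoplus_{n\ge0}\cV(n)$ with $\cV(n)=\ker(L_0-n)$, and
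\begin{equation}\label{eq:mobius}
[L_k,Y(a,z)]=\sum_{j=0}^{k+1}\binom{k+1}{j}z^{k+1-j}\,Y(L_{j-1}a,z),\qquad k=-1,0,1.
\end{equation}
We always require $\cV(0)=\bbC\Omega$.
For $a\in\cV(d)$ put $a_n=a_{(n+d-1)}$, and extend this notation linearly.
A homogeneous vector $a$ is \textbf{quasi-primary} if $L_1a=0$.
The algebra is \textbf{unitary} if it has an inner product and an antilinear involutive automorphism $\Theta$, commuting with the $L_k$, such that $\norm\Omega=1$, $L_k$ is adjoint to $L_{-k}$, and
\begin{equation}\label{eq:unitary}
\ip{a_nu,v}=\ip{u,(e^{L_1}(-1)^{L_0}\Theta a)_{-n}v}.
\end{equation}

If $L_1\cV(1)=0$, as holds in the unitary case, then
\begin{equation}\label{eq:sl2}
\cV=\bbC\Omega\oplus\bigoplus_{d\ge1,\,k\ge0}L_{-1}^k\big(\cV(d)\cap\ker L_1\big).
\end{equation}
This follows by induction on the weight, because $L_1L_{-1}$ acts on the summand indexed by $(d,k)$ as the nonzero scalar $(k+1)(2d+k)$.

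\begin{lem}\label{lem:unitarypositive}
A unitary M\"obius vertex algebra is a positive vertex algebra with $\omega=\ip{\,\cdot\,,\Omega}$.
For quasi-primary vectors $a\in\cV(d)$ and $b$, with $d\ge1$, we have $\rho_{a,b}(p)=\ip{a,b}\,p^{2d-1}/(2d-1)!$.
\end{lem}
\begin{proof}
(P1) and (P2) follow from the grading.
If $b$ has weight $d'$, then \eqref{eq:unitary} gives $\omega((\Theta b)_da)=(-1)^{d'}\ip{a,b_{-d}\Omega}$.
This is zero for $d\ne d'$, since $b_{-d}\Omega$ then lies in $L_{-1}\cV$, and it is $(-1)^d\ip{a,b}$ for $d=d'$.
This proves the formula.
Write a general vector as $a=c\Omega+\sum L_{-1}^ka^{d,k}$ according to \eqref{eq:sl2}. Then
\[
\rho_{a,a}(p)=\sum_d\frac{p^{2d-1}}{(2d-1)!}\Big\|\sum_k(ip)^ka^{d,k}\Big\|^2,
\]
and (P3) follows.
\end{proof}

\section{Vertex operators and translation-covariant Wightman fields}\label{sec:equivalence}

We pass between the two formulations through their correlation functions.
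Let $\Conf_n(X)$ be the set of $n$-tuples of distinct points of $X$, and put $\Pi(z)=\prod_{j<k}(z_j-z_k)$.

\begin{defn}
A \textbf{correlation system} over a set $\cS$ assigns to each finite list $A$ from $\cS$ a rational function $W(A,z)$ with real coefficients and poles only on the diagonals, such that $W(\emptyset)=1$ and:
\begin{enumerate}[{(C}1{)}]
\item $W(A,z)$ is translation invariant and symmetric in the pairs $(a^j,z_j)$.
\item The kernel $\big((A,z),(B,w)\big)\mapsto W(A,z;B,\bar w)$ on $\bigsqcup_A\Conf_{|A|}(\bbH)$ is positive semidefinite.
\item $W(A,z+t;B,w)\to W(A,z)W(B,w)$ as $t\to\infty$.
\end{enumerate}
\end{defn}

For $M$ large, rationality gives an expansion
\begin{equation}\label{eq:cluster}
\Pi(z)^M\Pi(w)^M\,W(A,z+t;B,w)=\sum_{k\le k_0}c_k(z,w)\,t^k
\end{equation}
with polynomial coefficients, which converges for large $|t|$ uniformly on bounded sets of $(z,w)$.
Condition (C3) prescribes the $c_k$ with $k\ge0$.

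\subsection{Rationality of Wightman functions}

We will only use products of fields with disjoint supports.
It is useful to isolate these, since in Section \ref{sec:nets} they will at first be the only products available.

\begin{defn}
An \textbf{off-diagonal system} over $\cS$ consists of a vacuum representation and vectors $\Psi(A,f)=\Psi(a^1,f_1;\dots;a^n,f_n)$, defined for $a^j\in\cS$ and $f_j\in C_c^\infty(\bbR)$ with pairwise disjoint supports, such that $\Psi(\emptyset)=\Omega$ and:
\begin{enumerate}[{(O}1{)}]
\item $\Psi(A,f)$ is linear in each $f_j$, symmetric in the pairs $(a^j,f_j)$, and of norm at most $C\prod_j\norm{f_j}_s$, where $C$ and $s$ depend only on $A$.
\item $U(t)\Psi(A,f)=\Psi(A,f^t)$.
\item $\ip{\Psi(a,h;A,f),\Psi(B,g)}=\ip{\Psi(A,f),\Psi(a,\bar h;B,g)}$ when all the supports involved are disjoint.
\end{enumerate}
\end{defn}

The vectors $\varphi_1(f_1)\cdots\varphi_n(f_n)\Omega$ of a Wightman theory form an off-diagonal system over $\cF$.
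Below, $f(x)$ abbreviates $\prod_jf_j(x_j)$.

\begin{prop}\label{prop:rational}
For every off-diagonal system there is a unique correlation system such that $\ip{\Psi(A,f),\Omega}=\int W(A,x)f(x)\,dx$.
For $\tau\in\bbH$ it satisfies
\begin{equation}\label{eq:gram}
\ip{e^{i\tau P}\Psi(A,f),\Psi(B,g)}=\iint W(A,x+\tau;B,y)\,f(x)\overline{g(y)}\,dx\,dy .
\end{equation}
\end{prop}
\begin{proof}
Write $A=(a^1,A')$ and $f=(f_1,f')$, and put
\[
u_+(f)=\ip{\Psi(a^1,f_1),\Psi(A',\bar f')},\qquad u_-(f)=\ip{\Psi(A',f'),\Psi(a^1,\bar f_1)} .
\]
These make sense with no condition on the support of $f_1$.
Expanding test functions in Fourier series on boxes and using (O1), we see that $u_\pm$ define distributions on $\bbR\times\Conf_{n-1}(\bbR)$ of order at most $n(s+2)$, for a suitable $s$.
By (O3), both restrict on $\Conf_n(\bbR)$ to the distribution $u$ given by $\ip{\Psi(A,f),\Omega}$.
Hence $u_+-u_-$ is supported on the zero set of $r(x)=\prod_{j\ge2}(x_1-x_j)$.
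It follows that $r^Mu_+=r^Mu_-$ when $M$ exceeds the order \cite[Theorem 2.3.3]{Hor90}.

Fix $f'$.
By (O2) and $P\ge0$, the tempered distributions $u_\pm(\,\cdot\,,f')$ have Fourier transforms supported in opposite closed half-lines.
The same is true of $(r^Mu_\pm)(\,\cdot\,,f')$, as one sees by expanding $r^M$ in monomials.
These two distributions are equal, so they are given by a polynomial in $x_1$.
Its degree is at most $M(n-1)$, because $u_+(h^t,g')$ is bounded in $t$ for all $h$ and $g'$.

The argument applies to every variable, and we choose one even $M$ that works for all of them.
Then $R=\Pi^Mu$ is annihilated by $\partial_j^{M(n-1)+1}$ for every $j$, so it is a polynomial on each component of $\Conf_n(\bbR)$.
Consider two components separated by a wall $x_j=x_k$.
After smearing the variables other than $x_j$ over a small box, the two polynomials agree, each on an interval, with a single polynomial in $x_j$.
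They are therefore equal.
So $R$ is one polynomial on all of $\Conf_n(\bbR)$, and we set $W(A,z)=R(z)/\Pi(z)^M$.
Its coefficients are real by (O3), and (C1) follows from (O1) and (O2).

For large real $\tau$, formula \eqref{eq:gram} holds by (O2) and (O3).
Both sides are holomorphic on $\bbH$ and continuous up to those real values, so it holds on $\bbH$.
Take $\tau=2i$ and let the test functions tend to point masses.
Since $e^{-2P}\ge0$, the kernel in (C2) is positive semidefinite on configurations in $\bbR+i$, and Lemma \ref{lem:kernel} gives (C2).
Finally, $e^{i\tau P}$ tends strongly to the projection onto $\bbC\Omega$ as $\tau\to+i\infty$.
Inserting \eqref{eq:cluster} into \eqref{eq:gram} therefore determines the $c_k$ with $k\ge0$, and gives (C3).
\end{proof}

\begin{prop}\label{prop:reconstruction}
Every correlation system arises from a family of Wightman fields indexed by $\cS$, which is unique up to unitary equivalence.
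\end{prop}
\begin{proof}
By (C2) there is a Hilbert space $\cH$ spanned by vectors $e(A,z)$ with
\begin{equation}\label{eq:rkhs}
\ip{e(A,z),e(B,w)}=W(A,z;B,\bar w),
\end{equation}
and these depend holomorphically on $z\in\Conf_n(\bbH)$.
On $\mathcal T_n$ their norms are bounded by a polynomial in $|z|$ and in the inverse distance to the boundary.
So they have tempered boundary values, and the span of these is dense because $\Conf_n(\bbH)$ is connected.

Let $\cW_A$ be the boundary value of $W(A,z)$ from the tube $\im z_1<\dots<\im z_n$.
We check the hypotheses of the reconstruction theorem \cite[\S3-4]{SW64}.
The $\cW_A$ are tempered, translation invariant and Hermitian.
They satisfy the spectrum condition because $W$ is holomorphic in the tube with polynomial bounds.
They satisfy positivity because, by \eqref{eq:rkhs}, they give the inner products of the boundary values of the $e(A,z)$.
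For large $M$, the function $(z_j-z_{j+1})^MW$ is holomorphic, with polynomial bounds, on the larger tube in which the order of $\im z_j$ and $\im z_{j+1}$ is not prescribed.
Hence $(x_j-x_{j+1})^M\cW_A$ does not depend on the order of these two fields, which gives locality.
The cluster property for compactly supported test functions follows from (C3) and the uniform convergence in \eqref{eq:cluster}, and it implies $\ker P=\bbC\Omega$.
We obtain Wightman fields on $\cH$.

The Wightman distributions of any theory with this correlation system agree with $\cW_A$ on $\Conf_n(\bbR)$, and hence everywhere by the Reeh--Schlieder argument.
This proves uniqueness.
\end{proof}

\subsection{Correlation systems and vertex algebras}

\begin{prop}\label{prop:VAtoC}
The correlation functions of any set of real vectors in a positive vertex algebra form a correlation system.
\end{prop}
\begin{proof}
Reality follows from (P1), and (C1) was noted above.
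By \eqref{eq:twopoint} and (P3), the form $W(a,i;\Theta b,-i)$ is an inner product on $\cV$.
Apply \eqref{eq:ope} about $i$ in the variables $z$, and about $-i$ in the variables $\bar w$.
On the regions $1>|z_1-i|>\dots>|z_n-i|>0$, this expresses the kernel in (C2) as a limit of Gram matrices for this inner product.
Lemma \ref{lem:kernel} gives (C2).
In the same way, the Laurent coefficients of $W(A,z+t;B,w)$ in $z$ and $w$ are two-point functions $W(a,t;b,0)=\omega(a)\omega(b)+O(t^{-1})$.
Comparison with \eqref{eq:cluster} gives (C3).
\end{proof}

\begin{prop}\label{prop:CtoVA}
For every correlation system over $\cS$ there is a positive vertex algebra generated by real vectors $v_a$, $a\in\cS$, that have the given correlation functions.
It is unique up to an isomorphism preserving the $v_a$.
\end{prop}
\begin{proof}
We first bound the orders of poles uniformly.
Given $a,b\in\cS$, let $N$ bound the orders of the poles of the four-point function of $(a,b,a,b)$.
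In the notation of \eqref{eq:rkhs}, $|z_1-z_2|^N\norm{e(a,z_1;b,z_2)}$ is locally bounded on $\bbH^2$.
By the Cauchy--Schwarz inequality, the pole of $W(a,z_1;b,z_2;A,w)$ at $z_1=z_2$ has order at most $N$ for \emph{every} list $A$.

Let $\cM$ be the space of families $m=(m(A,z))_A$ of rational functions that are symmetric in the pairs $(a^j,z_j)$ and have poles only on the diagonals and at $z_j=0$.
Let $\Omega\in\cM$ be the family $W$, let $\Theta$ conjugate coefficients, and define
\begin{gather*}
(a_{(k)}m)(A,z)=\Res_{\zeta=0}\zeta^k\,m(a,\zeta;A,z),\\
(Tm)(A,z)=-\sum_j\partial_jm(A,z),\qquad \omega(m)=m(\emptyset).
\end{gather*}
Let $\cV$ be the subspace generated from $\Omega$ by the $a_{(k)}$, and put $a(\zeta)=\sum_ka_{(k)}\zeta^{-k-1}$.
Then $T\Omega=0$, $[T,a(\zeta)]=\partial_\zeta a(\zeta)$, and $a(\zeta)\Omega$ has no negative powers.
Elements of $\cV$ are linear combinations of contour integrals of $W$, so they obey the same bound $N$ on poles.
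Hence $(\zeta-\eta)^N[a(\zeta),b(\eta)]=0$ on $\cV$.

Suppose that $a(\zeta)m$ has finitely many negative powers for every $a\in\cS$.
Then $(\zeta-\eta)^Na(\zeta)b(\eta)m$ has finitely many negative powers of both variables.
Multiplying by the expansion of $(\zeta-\eta)^{-N}$ in $|\zeta|>|\eta|$ shows that $a(\zeta)b_{(k)}m$ has finitely many negative powers.
By induction, the $a(\zeta)$ are fields on $\cV$.
They are mutually local, translation covariant, and generate $\cV$ from $\Omega$.
The existence theorem (\cite[Theorem 4.5]{Kac98}, in the form \cite[Theorem 1.5]{DSK06}) therefore makes $\cV$ a vertex algebra with $Y(v_a,\zeta)=a(\zeta)$, where $v_a=a_{(-1)}\Omega$.
The map $\Theta$ fixes $\Omega$ and commutes with the $a_{(k)}$, so it is an antilinear automorphism.

Property (P1) is clear, and the $v_a$ have correlation functions $W$ by construction.
Taking contour integrals in (C3) and using \eqref{eq:ope} gives $\omega(Y(u,t)v)\to\omega(u)\omega(v)$ for all $u,v\in\cV$.
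The left side is a Laurent polynomial in $t$, so (P2) holds, and with it \eqref{eq:twopoint}.
Taking contour integrals in (C2) shows that the kernel $W(A,z;\Theta B,\bar w)$ is positive semidefinite for lists of arbitrary vectors.
In particular $t\mapsto W(v,i+t;\Theta v,-i)$ is a positive definite function, and $\rho_{v,v}\ge0$ by Bochner's theorem.
If $\rho_{v,v}=0$, put $v'=v-\omega(v)\Omega$.
The kernel vanishes on the diagonal at $(v',i)$, so by Cauchy--Schwarz every correlation function containing $v'$ vanishes.
Since $v'(A,z)=W(A,z;v',0)$, we get $v'=0$.
This proves (P3).

Given another positive vertex algebra as in the statement, the map $v\mapsto(W(A,z;v,0))_A$ into $\cM$ intertwines the modes of the generators and has image $\cV$.
It is injective by \eqref{eq:ope}, \eqref{eq:twopoint} and (P3), so it is the required isomorphism.
\end{proof}

\subsection{The equivalence}

The preceding four propositions combine to give our first main result.

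\begin{thm}\label{thm:equivalence}
There is a bijection between the following:
\begin{enumerate}
\item Wightman theories on $\bbR$, up to unitary equivalence.
\item Positive vertex algebras $\cV$ with a generating set of real vectors, up to isomorphism.
\end{enumerate}
The Wightman distributions of fields $\varphi_j$ are the boundary values of the correlation functions of the corresponding vectors $v_{\varphi_j}$.
The Hilbert space is the completion of $\cV$ for the inner product $W(a,i;\Theta b,-i)$, and so does not depend on the generating set.
\end{thm}
\begin{proof}
Indexed families of Wightman fields are classified by correlation systems, by Propositions \ref{prop:rational} and \ref{prop:reconstruction}.
So are positive vertex algebras with an indexed family of real generators, by Propositions \ref{prop:VAtoC} and \ref{prop:CtoVA}.
On either side, two members of the family coincide exactly when they are interchangeable in all correlation functions, so the bijection passes to sets.
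By \eqref{eq:ope}, the Laurent coefficients about $i$ of the vectors $e(A,z)$ span an isometric copy of $\cV$, and it is dense because $\Conf_n(\bbH)$ is connected.
\end{proof}

\section{M\"obius symmetry from dilations}\label{sec:dilations}

A Wightman theory on $\bbR$ is \textbf{dilation-covariant} if there are real numbers $d_\varphi$ and unitaries $D(\lambda)$, $\lambda>0$, fixing $\Omega$ and preserving $\cD$, with $D(\lambda)\varphi(x)D(\lambda)^*=\lambda^{d_\varphi}\varphi(\lambda x)$.
Equivalently, each $W(A,z)$ is homogeneous of degree $-d_A$, where $d_A$ is the sum of the numbers $d_\varphi$ over the list.

A positive vertex algebra is \textbf{graded} if $\cV=\bigoplus_{n\in\bbZ}\cV(n)$, where the $\cV(n)$ are $\Theta$-invariant, $\Omega\in\cV(0)$, $\omega$ vanishes on $\cV(n)$ for $n\neq0$, and $\cV(j)_{(n)}\cV(k)\subset\cV(j+k-n-1)$.
Put $[a,b]=\rho_{a,b}(1)$.
For $a\in\cV(j)$ and $b\in\cV(k)$ we then have $\rho_{a,b}(p)=[a,b]\,p^{j+k-1}$.
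By (P3), it follows that $\cV(n)=0$ for $n<0$, that $\cV(0)=\bbC\Omega$, and that $[\,\cdot\,,\cdot\,]$ is an inner product on $\cV(n)$ for $n\ge1$.

\begin{lem}\label{lem:graded}
A Wightman theory on $\bbR$ is dilation-covariant if and only if its vertex algebra has a grading for which the $v_\varphi$ are homogeneous.
The weight of a nonzero $v_\varphi$ is $d_\varphi$.
\end{lem}
\begin{proof}
A grading clearly makes the correlation functions homogeneous.
Conversely, suppose that they are homogeneous.
The two-point function of a nonzero field is a nonzero even Laurent polynomial of degree $-2d_\varphi$, so $d_\varphi\in\bbZ$.
In the model of Proposition \ref{prop:CtoVA}, let $\cV(n)$ consist of those $m$ for which each $m(A,z)$ is homogeneous of degree $-n-d_A$.
The mode $\varphi_{(k)}$ maps $\cV(n)$ to $\cV(n+d_\varphi-k-1)$, and the product formula extends this rule from the generators to all vectors.
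\end{proof}

Call $a\in\cV(d)$, $d\ge1$, \textbf{regular} if $[a,b]=0$ for all $b$ of weight less than $d$.
Equivalently,
\begin{equation}\label{eq:regular}
\omega(Y(a,z)b)=O(z^{-2d})\quad\text{as }z\to\infty,\text{ for all }b\in\cV.
\end{equation}
The space of regular vectors of weight $d$ is $\Theta$-invariant.
Since $[a,Tb]=-i[a,b]$, it is the orthogonal complement of $T\cV(d-1)$ in $\cV(d)$.

\begin{prop}\label{prop:mobius}
A graded positive vertex algebra $\cV$ comes from a unitary M\"obius vertex algebra with the same grading if and only if it is generated by regular vectors.
The operator $L_1$ and the inner product are then unique.
\end{prop}
\begin{proof}
In a unitary M\"obius vertex algebra, Lemma \ref{lem:unitarypositive} and \eqref{eq:sl2} show that the regular vectors are the quasi-primary vectors of positive weight, and they determine the inner product on these.
This gives necessity and uniqueness.
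For sufficiency, let $\cS$ be the set of all real regular vectors.

\emph{Step 1: invariance of correlation functions.}
For a list $A$ from $\cS$ with weights $d_j$, put
\[
\ell_k=\sum_j\big(z_j^{k+1}\partial_j+(k+1)d_jz_j^k\big),\qquad k=-1,0,1.
\]
These operators span a representation of $\mathfrak{sl}_2$.
Let $E$ be the space of functions $R/\Pi^M$, where $R$ is a polynomial of degree at most $e_j=M(n-1)-2d_j$ in each $z_j$.
By \eqref{eq:regular} and symmetry, $W(A,z)\in E$ for large $M$.
The space $E$ is finite-dimensional.
It is invariant under $\ell_{-1}$ and $\ell_0$, and also under $\ell_1$ because
\[
\ell_1(R/\Pi^M)=\Pi^{-M}\sum_j(z_j^2\partial_j-e_jz_j)R .
\]
Translation invariance and homogeneity say that $\ell_{-1}W=\ell_0W=0$.
In a finite-dimensional representation of $\mathfrak{sl}_2$ such a vector is invariant.
Hence $\ell_1W=0$, and
\begin{equation}\label{eq:invariance}
W(A,z)=\prod_j\gamma'(z_j)^{d_j}\,W(A,\gamma z),\qquad\gamma\in\mathrm{PSL}(2,\bbC).
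\end{equation}

\emph{Step 2: the operator $L_1$.}
Realize $\cV$ inside the space $\c M$ built on $\cS$, and put $(L_km)(A,z)=-\ell_km(A,z)$.
These operators satisfy the $\mathfrak{sl}_2$ relations, $L_{-1}=T$, and $L_0$ is the grading operator on $\cV$.
We have $\omega\circ L_k=0$, and $L_k\Omega=0$ by Step 1.
Integrating by parts in the residue gives
\begin{equation}\label{eq:qp}
[L_k,a_n]=(k(d-1)-n)\,a_{n+k}\qquad\text{for }a\in\cS\text{ of weight }d.
\end{equation}
So $L_1$ preserves $\cV$, the elements of $\cS$ are quasi-primary, and \eqref{eq:mobius} holds for them.
That relation is preserved by the products $a_{(n)}b$, by \cite[Lemma A.2]{RTT22}, whose proof is a formal computation that does not involve dimensions.
Thus $\cV$ is a M\"obius vertex algebra.
Since $\omega\circ L_1=0$, the decomposition \eqref{eq:sl2} holds.

For quasi-primary $a,b$ of weights $d,d'$ we have $0=\ell_1W(a,z;b,w)=(d-d')(z-w)W(a,z;b,w)$.
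With \eqref{eq:sl2}, this shows that every quasi-primary vector of positive weight is regular.

\emph{Step 3: the inner product.}
On the free algebra in the symbols $a_n$, $a\in\cS$, define an antilinear anti-involution by $a_n^*=(-1)^da_{-n}$.
Comparing coefficients in \eqref{eq:invariance} for $\gamma(z)=1/z$, and using reality, we get $\omega(X^*\Omega)=\overline{\omega(X\Omega)}$.
Hence $\ip{X\Omega,X'\Omega}=\omega(X'^*X\Omega)$ is a well-defined Hermitian form on $\cV$.
For this form $L_k$ is adjoint to $L_{-k}$, because \eqref{eq:qp} gives $[L_{-k},a_n]^*=-[L_k,a_n^*]$ and because $\omega([L_k,X]\Omega)=0$.
For $a,b\in\cS$ of weight $d$,
\[
\ip{a,b}=(-1)^d\omega(b_{(2d-1)}a)=(2d-1)!\,[a,b].
\]
The summands in \eqref{eq:sl2} are therefore mutually orthogonal and positive definite.

Finally, \eqref{eq:unitary} holds for quasi-primary $a$ by construction.
Replacing $a\in\cV(d)$ by $L_{-1}a$ multiplies both sides by $-(n+d)$.
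For the right side this follows from $e^{L_1}L_{-1}a=(L_{-1}+L_0+d)e^{L_1}a$ and $((L_{-1}+L_0)b)_m=-mb_m$.
So \eqref{eq:unitary} holds for all $a$.
\end{proof}

By the \textbf{weight spaces} of a dilation-covariant theory we mean the spaces $\cV(n)$ of Lemma \ref{lem:graded}.
They are finite-dimensional exactly when operator product expansions produce finitely many independent fields of each scaling dimension.

\begin{thm}\label{thm:dilation}
The correspondence of Theorem \ref{thm:equivalence} induces a bijection between the following:
\begin{enumerate}
\item Dilation-covariant Wightman theories on $\bbR$ with finite-dimensional weight spaces, up to unitary equivalence.
\item Unitary M\"obius vertex algebras with finite-dimensional weight spaces and a generating set of real homogeneous vectors, up to isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
If $\cV(d)$ is finite-dimensional, it is the sum of $T\cV(d-1)$ and its orthogonal complement.
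By induction on $d$, the algebra is spanned by $\Omega$ and derivatives of regular vectors.
Now apply Lemmas \ref{lem:unitarypositive} and \ref{lem:graded} and Proposition \ref{prop:mobius}.
\end{proof}

\begin{rem}\label{rem:cayley}
Let $Y(a,z)$ be the Wightman field on the circle that \cite{RTT22} attaches to a real quasi-primary vector $a\in\cV(d)$, and let $c(x)=(1+ix)/(1-ix)$.
The fields $c'(x)^dY(a,c(x))$ form a Wightman theory on $\bbR$ with the same Hilbert space.
By \eqref{eq:invariance}, it is the theory given by Theorem \ref{thm:equivalence}.
So the fields in Theorem \ref{thm:dilation} are sums of derivatives of fields that extend to the circle.
\end{rem}

\section{M\"obius symmetry from local nets}\label{sec:nets}

A \textbf{local net on $\bbR$} consists of a vacuum representation $(\cK,U,\Omega)$ and von Neumann algebras $\cA(I)$ on $\cK$, indexed by the bounded open intervals.
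We require that they increase with $I$, commute for disjoint intervals, satisfy $U(t)\cA(I)U(t)^*=\cA(I+t)$, and each have $\Omega$ as a cyclic vector.
A M\"obius-covariant net on $S^1=\bbR\cup\{\infty\}$, as defined in \cite[\S4]{RTT22}, restricts to such a net.

\begin{defn}
A Wightman theory $\cF$ is \textbf{affiliated with $\cA$} if $\cH\subset\cK$, with the same vacuum and translations, and
\begin{equation}\label{eq:weak}
\ip{y\,\varphi(f)\Phi,\Phi'}=\ip{y\,\Phi,\varphi(\bar f)\Phi'}
\end{equation}
for all $\varphi\in\cF$, $f\in C_c^\infty(I)$, $y\in\cA(I)'$ and $\Phi,\Phi'\in\cD$.
\end{defn}

This holds if $\varphi(f)$ has a closed extension affiliated with $\cA(I)$ whose adjoint extends $\varphi(\bar f)$.
In particular, if the closures of fields smeared in disjoint intervals commute strongly, then $\cF$ is affiliated with the net they generate on $\cK=\cH$.

Fix a theory $\cF$ affiliated with $\cA$.
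Let $\mathcal N$ be generated by the $\cA(I)$ with $I\subset(0,\infty)$, and put $\mathcal N_t=U(t)\mathcal NU(t)^*$.
The vector $\Omega$ is cyclic and separating for $\mathcal N$.
For $t>0$ we have $\mathcal N_t\subset\mathcal N$, and $\Omega$ is cyclic for $\mathcal N\cap\mathcal N_t'$.
Under these conditions, \cite[Corollary 1.9]{GLW98} states that $U$ extends to a positive-energy representation of $\mathrm{PSL}(2,\bbR)$, and that the algebras
\[
\cB((a,b))=\mathcal N_a\cap\mathcal N_b'\supset\cA((a,b))
\]
extend to a M\"obius-covariant net $\cB$ on $S^1$.
We call $\cB$ the \textbf{dual net}.
Like every M\"obius-covariant net it has the Bisognano--Wichmann property \cite{BGL93,GF93}: the modular objects $\Delta,J$ of $(\mathcal N,\Omega)$ satisfy $\Delta^{it}=U(x\mapsto e^{-2\pi t}x)$ and $JU(\gamma)J=U(\kappa\gamma\kappa)$, where $\kappa(x)=-x$.

\subsection{Decomposition of a single field}

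Decompose $U$ according to lowest weight:
\[
\cK=\bbC\Omega\oplus\bigoplus_{h\ge1}L^2\big((0,\infty),p^{2h-1}dp;\,Q_h\big).
\]
Here $Q_h$ is a multiplicity space and $P$ is multiplication by $p$.
For $q\in Q_h$ and $z\in\bbH$, the vectors $\xi_q(z)=e^{ipz}q$ satisfy
\begin{equation}\label{eq:xi}
U(\gamma)\xi_q(z)=\gamma'(z)^h\,\xi_q(\gamma z).
\end{equation}
Their boundary values are the distributions $\xi_q(f)=\hat f(p)q$.
The operator $J$ preserves the space of lowest weight vectors $\xi_q(i)$, so $J\xi_q(z)=\xi_{q^*}(-\bar z)$ for a conjugation $q\mapsto q^*$ of $Q_h$.

\begin{lem}\label{lem:decomposition}
Let $\varphi\in\cF$, and let $2d$ be the order of the pole of its two-point function.
Then there are vectors $q_{h,k}\in Q_h$ such that
\begin{equation}\label{eq:decomposition}
\varphi(x)\Omega=\omega(v_\varphi)\Omega+\sum_{h+k\le d}\partial_x^k\,\xi_{q_{h,k}}(x).
\end{equation}
\end{lem}
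\begin{proof}
Translation covariance gives $\varphi(f*g)\Omega=\hat f(P)\varphi(g)\Omega=\hat g(P)\varphi(f)\Omega$.
Taking for $g$ a Gaussian, we see that the $h$th component of $\varphi(f)\Omega$ is $\hat f(p)\beta_h(p)$, for a $Q_h$-valued function $\beta_h$ independent of $f$.
By \eqref{eq:twopoint},
\begin{equation}\label{eq:density}
\sum_hp^{2h-1}\norm{\beta_h(p)}^2=\rho_{v_\varphi,v_\varphi}(p)
\end{equation}
almost everywhere, and the right side is a polynomial of degree at most $2d-1$.

Take $q\in Q_h$ with $q^*=(-1)^hq$; such vectors span $Q_h$.
For a vector $\eta$ with $J\Delta^{1/2}\eta=\eta$, put $F(z)=\ip{\xi_q(z),\eta}$.
For $z\in\bbH$ and real $s$,
\[
F(e^sz)=e^{-hs}\ip{\xi_q(z),\Delta^{i\bar s/2\pi}\eta}.
\]
The right side is holomorphic for $0<\im s<\pi$ and continuous on the closed strip.
Its value at $s=i\pi$ is $(-1)^h\ip{\xi_q(z),J\eta}=\overline{F(-\bar z)}$.
So $F$ extends holomorphically to $\bbC\setminus[0,\infty)$, and it is real on the negative axis.

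Now let $f\in C_c^\infty(I)$ be real.
By \eqref{eq:weak} with $\Phi=\Phi'=\Omega$, the vector $\varphi(f)\Omega$ is fixed by the Tomita operator of $\cB(I)$.
Move $I$ to $(0,\infty)$ by a M\"obius transformation, which sends $\infty$ to the negative axis.
By \eqref{eq:xi} and the previous paragraph, $F_f(z)=\ip{\xi_q(z),\varphi(f)\Omega}$ is real on $\bbR\setminus\bar I$ and is $O(z^{-2h})$ as $z\to\infty$.

On the other hand $F_f=G*f$, where
\[
G(z)=\int_0^\infty e^{ipz}\mu(p)\,dp,\qquad \mu(p)=p^{2h-1}\ip{q,\beta_h(p)},
\]
and $\mu$ is polynomially bounded by \eqref{eq:density}.
Since $I$ is arbitrary, the imaginary part of the boundary value of $G$ is supported at $0$.
Its Fourier transform is thus a polynomial, and so $\mu$ is a polynomial.
Then $G$ is a polynomial in $1/z$.
Taking $\int f=1$, the decay of $F_f$ shows that $\mu$ is divisible by $p^{2h-1}$.

Hence $\ip{q,\beta_h(p)}$ is a polynomial.
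By \eqref{eq:density} it vanishes if $h>d$, and otherwise has degree at most $d-h$.
Therefore $\beta_h(p)=\sum_{k\le d-h}(ip)^kq_{h,k}$ almost everywhere, which is \eqref{eq:decomposition}.
\end{proof}

\subsection{Products of the components}

So far the components $\xi_q$ are only vector-valued distributions.
The transformed fields $U(\gamma)\varphi U(\gamma)^*$ have no evident common domain, and we have no energy bounds with which to make one.
We use H\"older's inequality instead.

For a bounded open set $O\subset\bbR$, let $\cB(O)$ be generated by the $\cB(I)$ with $I\subset O$.
Let $\cX(O)$ be the set of closed symmetric operators $X$ affiliated with $\cB(O)$ such that $\Omega$ is in the domain of every power of $X$.
Let $\cL(O)$ be the real span of $\cX(O)\Omega$, with the seminorms
\[
\norm\eta_{n,O}=\inf\Big\{\sum_\nu\norm{X_\nu^n\Omega}^{1/n}\;:\;\eta=\sum_\nu X_\nu\Omega\text{ (a finite sum)},\ X_\nu\in\cX(O)\Big\}.
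\]
Let $O_1,\dots,O_n$ be disjoint and $X_j\in\cX(O_j)$.
By Lemma \ref{lem:holder}, the vector $X_1\cdots X_n\Omega$ is defined and does not depend on the order of the factors.
Placing $X_j$ last shows that it is obtained by applying a linear operator to $X_j\Omega$.
It therefore extends to a symmetric real multilinear product on $\cL(O_1)\times\dots\times\cL(O_n)$, with
\begin{equation}\label{eq:product}
\norm{\eta_1\cdots\eta_n}\le\prod_j\norm{\eta_j}_{n,O_j}.
\end{equation}
The product is unchanged when the $O_j$ are enlarged to other disjoint sets, and it is equivariant under $U(\gamma)$ whenever the $\gamma O_j$ are bounded.

\begin{lem}\label{lem:tame}
Let $q$ be one of the vectors $q_{h,k}$ in \eqref{eq:decomposition}.
For each $n$ there are $C$ and $s$ such that $\xi_q(f)\in\cL(O)$ and $\norm{\xi_q(f)}_{n,O}\le C\norm f_s$ for all bounded open $O$ and all real $f\in C_c^\infty(O)$.
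\end{lem}
\begin{proof}
We first prove this with $\varphi(f)\Omega$ in place of $\xi_q(f)$.
By a partition of unity, \eqref{eq:weak} holds for $y\in\cB(O)'$.
So $y\Phi\mapsto y\varphi(f)\Phi$ defines a symmetric operator on the span of $\cB(O)'\cD$, which is dense in $\cK$.
Its closure lies in $\cX(O)$ and extends $\varphi(f)$, and \eqref{eq:tempered} gives the bound.

By translation invariance and a fixed partition of unity, it suffices to treat $\xi_q$ for $O\subset(-1,1)$.
Call a $\cK$-valued distribution on $(-1,1)$ \emph{tame} if it satisfies the conclusion of the lemma for such $O$.
The tame distributions form a module over the real differential operators with coefficients in $C^\infty([-1,1])$.
They include the constant $\Omega$.
By the first paragraph and the covariance of $\cB$, they include $U(\gamma)\varphi(\gamma^{-1}x)\Omega$ whenever $\gamma^{-1}[-1,1]\subset\bbR$.

Take $\gamma^{-1}x=x/(\lambda u)$, where $\lambda>0$, $u=1+\sigma x$ and $|\sigma|<1$.
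By \eqref{eq:xi}, the term $\partial^k\xi_q$ of \eqref{eq:decomposition}, with $q=q_{h,k}$, is transformed into
\[
(\lambda u^2\partial_x)^k\big((\lambda u^2)^h\xi_q\big)=(\lambda u^2)^{h+k}\sum_{j=0}^kc_{h,k,j}\Big(\frac\sigma u\Big)^j\partial_x^{k-j}\xi_q ,
\]
where the constants $c_{h,k,j}$ are strictly positive by the Leibniz rule.
Varying $\lambda$ separates the terms according to $m=h+k$.
For fixed $m$, division by $u^{2m}$ leaves a polynomial in $\sigma/u$ of degree less than $m$.
Distinct values of $\sigma$ give distinct values of $\sigma/u$ at every $x\in[-1,1]$.
Inverting a Vandermonde matrix, we find that each coefficient
\[
\sum_{h\le m-j}c_{h,m-h,j}\,\partial_x^{m-h-j}\xi_{q_{h,m-h}},\qquad 0\le j<m,
\]
is tame.
The term with $h=m-j$ is a positive multiple of $\xi_{q_{h,m-h}}$, and the other terms are derivatives of components with smaller $h$.
By induction on $h$, all components are tame.
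\end{proof}

\subsection{The M\"obius vertex algebra of a Wightman theory}

A \textbf{M\"obius realization} of a Wightman theory is an embedding of its positive vertex algebra $\cV$ into a unitary M\"obius vertex algebra $\tilde\cV$, preserving $\Theta$ and $\omega$.
By the uniqueness in Proposition \ref{prop:CtoVA}, this is the same as a choice of real vectors $v_\varphi\in\tilde\cV$ with the correlation functions of $\cF$.

\begin{thm}\label{thm:net}
For a Wightman theory $\cF$ on $\bbR$ the following are equivalent:
\begin{enumerate}
\item $\cF$ is affiliated with a local net on $\bbR$.
\item $\cF$ has a M\"obius realization in an algebra $\tilde\cV$ with a generating set $\tilde\cS$ of real quasi-primary vectors, such that each $v_\varphi$ is a real linear combination of $\Omega$ and vectors $L_{-1}^ka$ with $a\in\tilde\cS$, and the Wightman theory of $(\tilde\cV,\tilde\cS)$ is affiliated with a M\"obius-covariant net.
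\end{enumerate}
Given the first condition, the net in the second can be taken to be the dual net, and the realization can be chosen so that:
\begin{enumerate}[(a)]
\item $v_\varphi\in\bigoplus_{m\le d}\tilde\cV(m)$, where $2d$ is the order of the pole of the two-point function of $\varphi$;
\item $\tilde\cS$ is finite if $\cF$ is finite;
\item $\tilde\cV$ has the same Hilbert space as $\cF$, if the given net acts on that Hilbert space.
\end{enumerate}
\end{thm}
\begin{proof}
The second condition implies the first, since \eqref{eq:weak} is preserved by derivatives, real linear combinations, and restriction to an invariant subspace.

Assume the first condition.
Let $\tilde\cS$ be the set of nonzero vectors $q_{h,k}$ obtained from all $\varphi\in\cF$.
For $q_j\in\tilde\cS$ and real $f_j$ with disjoint supports, choose disjoint bounded neighborhoods of the supports and put
\[
\Psi(q_1,f_1;\dots;q_n,f_n)=\xi_{q_1}(f_1)\cdots\xi_{q_n}(f_n),
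\]
using Lemma \ref{lem:tame}.
This does not depend on the neighborhoods, and we extend it complex linearly in each $f_j$.
Property (O1) follows from \eqref{eq:product}, (O2) from equivariance, and (O3) from the symmetry of the operators in $\cX(O)$.
Propositions \ref{prop:rational} and \ref{prop:CtoVA} now give a positive vertex algebra $\tilde\cV$ generated by real vectors $v_q$, with which we identify $\tilde\cS$.

By equivariance and \eqref{eq:xi}, the correlation functions satisfy \eqref{eq:invariance} for $\gamma\in\mathrm{PSL}(2,\bbR)$, where $q\in Q_h$ has weight $h$.
Invariance under dilations and Lemma \ref{lem:graded} make $\tilde\cV$ graded, with $v_q\in\tilde\cV(h)$.
Invariance under $z\mapsto-1/z$ gives $W(q,z;A,w)=O(z^{-2h})$, so $v_q$ satisfies \eqref{eq:regular}.
By Proposition \ref{prop:mobius}, $\tilde\cV$ is a unitary M\"obius vertex algebra in which the $v_q$ are quasi-primary.

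The operators built at the start of the proof of Lemma \ref{lem:tame} extend the smeared fields.
So for real test functions with disjoint supports, the product of the vectors $\varphi_j(f_j)\Omega$ is $\varphi_1(f_1)\cdots\varphi_n(f_n)\Omega$.
By \eqref{eq:decomposition} and multilinearity, the real vectors
\[
\omega(v_\varphi)\Omega+\sum_{h+k\le d}L_{-1}^k\,v_{q_{h,k}}\in\tilde\cV
\]
have the correlation functions of $\cF$.
This gives the realization, together with (a) and (b).

Let $\tilde\varphi_q$ be the Wightman fields of $(\tilde\cV,\tilde\cS)$, acting on $\tilde\cH$.
Their off-diagonal vectors span a dense subspace, by the Reeh--Schlieder argument.
Letting $\tau\to0$ in \eqref{eq:gram} shows that they have the same inner products as the $\Psi(A,f)$.
So we may identify $\tilde\cH$ with the closed span of the $\Psi(A,f)$, compatibly with translations.
That span contains the off-diagonal vectors of $\cF$.
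Hence $\cH\subset\tilde\cH\subset\cK$, which proves (c).

It remains to verify \eqref{eq:weak} for $\tilde\varphi_q(f)$ and $y\in\cB(I)'$, and we may take $f\in C_c^\infty(I)$ real.
Write $\xi_q(f)=\sum_\nu X_\nu\Omega$ with $X_\nu\in\cX(I)$.
On off-diagonal vectors whose test functions are supported away from $\bar I$, we have $\tilde\varphi_q(f)=\sum_\nu X_\nu$.
Since $X_\nu$ is symmetric and $yX_\nu\subset X_\nu y$, the identity \eqref{eq:weak} holds for such $\Phi$ and $\Phi'$.
The Reeh--Schlieder argument, applied first to the variables of $\Phi$ and then to those of $\Phi'$, extends it to the whole domain.
\end{proof}

\begin{rem}
Every simple unitary vertex operator algebra is strongly local; see \cite[Theorem 1.1]{WY26}.
By Remark \ref{rem:cayley}, affiliation with a net is therefore necessary for a realization in a unitary vertex operator algebra.
We do not use this result elsewhere.
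\end{rem}

It is asked at the end of \cite[\S4]{RTT22} whether certain dual nets, such as those of the Virasoro nets with $c>1$, come from vertex algebras.
The next corollary answers this, provided that weight spaces are not required to be finite-dimensional.
In the terminology of \cite{RTT22}, $\cV$ is AQFT-local if the closures of its smeared fields commute strongly for disjoint supports. They then generate a M\"obius-covariant net $\cA_\cV$.

\begin{cor}
Let $\cV$ be an AQFT-local unitary M\"obius vertex algebra with finite-dimensional weight spaces.
Then $\cV$ is a graded vertex subalgebra of a unitary M\"obius vertex algebra $\tilde\cV$ that has the same Hilbert space and is generated by quasi-primary fields affiliated with the dual net of $\cA_\cV$.
If $\cV$ is a unitary vertex operator algebra, then $\tilde\cV$ has a conformal vector whose modes include its operators $L_{-1},L_0,L_1$.
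\end{cor}
\begin{proof}
Apply Theorem \ref{thm:net} to the theory of Remark \ref{rem:cayley}.
The net $\cA_\cV$ and its dual have the same dilations, namely the modular group of $\mathcal N$.
So for a field of weight $d$ only terms with $h+k=d$ occur in \eqref{eq:decomposition}, and the embedding is graded.

Let $\nu$ be the conformal vector of $\cV$.
The derivation $\delta=\nu_{(0)}-L_{-1}$ of $\tilde\cV$ vanishes on $\cV$, and $\omega\circ\delta=0$ because $\delta$ raises weights.
Hence $\omega(Y(a,z)\delta b)=0$ for all $a\in\cV$ and $b\in\tilde\cV$.
As $\cV$ is dense in $\tilde\cV$ for the inner product of Theorem \ref{thm:equivalence}, we get $\delta=0$.
Write $\nu=\nu'+L_{-1}b$, with $\nu'$ quasi-primary in $\tilde\cV$.
Then $\nu'_{-1}=\nu_{(0)}=L_{-1}$, and commuting twice with $L_1$ gives $\nu'_0=L_0$ and $\nu'_1=L_1$.
Together with $\nu'_2\nu'\in\bbC\Omega$, this is the Virasoro operator product expansion for $\nu'$.
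\end{proof}

\subsection{A theory with no M\"obius realization}

\begin{thm}\label{thm:example}
There is a Wightman theory on $\bbR$ with a single field whose correlation functions are
\[
W_n(z)=\prod_{1\le j<k\le n}\Big(1-\frac1{(z_j-z_k)^2}\Big).
\]
It has no M\"obius realization, and it is not affiliated with any local net.
\end{thm}
\begin{proof}
Conditions (C1) and (C3) are clear.
For $\zeta\in\bbH$, Frullani's integral gives
\[
1-\zeta^{-2}=\exp\int_0^\infty e^{ip\zeta}\,\frac{2-2\cos p}{p}\,dp .
\]
Hence
\[
W_{n+m}(z,\bar w)=W_n(z)\overline{W_m(w)}\,\exp\int_0^\infty\Big(\sum_je^{ipz_j}\Big)\overline{\Big(\sum_ke^{ipw_k}\Big)}\,\frac{2-2\cos p}{p}\,dp .
\]
The exponent is a positive semidefinite kernel, so (C2) holds by the Schur product theorem.
Proposition \ref{prop:reconstruction} provides the Wightman theory.

Any vector of a unitary M\"obius vertex algebra has components of weight at most $d$, for some $d$.
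Its $n$-point function at $\lambda z$ is then a polynomial in $\lambda^{-1}$ of degree at most $nd$.
But $W_n(\lambda z)$ has degree $n(n-1)$, so no realization exists.
The last claim follows from Theorem \ref{thm:net}.
\end{proof}

Formally, this field is the Wick exponential of the integral of the $\mathrm U(1)$-current over $[x,x+1]$.

\begin{rem}\label{rem:open}
The proof shows that a M\"obius realization forces the short-distance scaling degree of the $n$-point functions to grow at most linearly in $n$.
We do not know whether this growth condition is sufficient by itself.
Nor do we know whether every dilation-covariant theory with infinite-dimensional weight spaces has a M\"obius realization.
It does if its vertex algebra is generated by regular vectors, or if it is affiliated with a net.
\end{rem}

\appendix
\section{Positive kernels and commuting operators}

\begin{lem}\label{lem:kernel}
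Let $D$ be a disjoint union of connected open sets $D_\alpha\subset\bbC^{n_\alpha}$, and let $K(z,w)$ be a function on $D\times D$ that is holomorphic in $z$ and antiholomorphic in $w$.
For each $\alpha$, let $E_\alpha\subset D_\alpha$ contain a nonempty relatively open subset of a translate of $\bbR^{n_\alpha}$.
If $K$ is positive semidefinite on $\bigcup_\alpha E_\alpha$, then it is positive semidefinite on $D$.
\end{lem}
\begin{proof}
Call a finite set $F\subset D$ \emph{good} if the matrix $\partial_z^\mu\partial_{\bar w}^\nu K(z,w)$, with rows indexed by pairs $(z,\mu)$ and columns by pairs $(w,\nu)$ with $z,w\in F$, is positive semidefinite.
Finite subsets of the union of the given real open sets are good, because derivatives there are limits of real difference quotients.
Suppose that $F$ is good and that $z'$ lies in a polydisc contained in $D$ and centered at a point of $F$.
Then $F\cup\{z'\}$ is good, because Taylor series converge on that polydisc together with all derivatives.
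Every point of $D_\alpha$ is reached in finitely many such steps, so every finite set is contained in a good set.
\end{proof}

\begin{lem}\label{lem:holder}
Let $X_1,\dots,X_n$ be closed symmetric operators affiliated with pairwise commuting von Neumann algebras, and let $\Omega$ lie in the domain of every power of each $X_j$.
Then $X_1\cdots X_n\Omega$ is defined, does not depend on the order of the factors, and has norm at most $\prod_j\norm{X_j^n\Omega}^{1/n}$.
\end{lem}
\begin{proof}
Let $X_j=u_j|X_j|$ be the polar decomposition.
The operators $|X_j|$ commute strongly; let $\mu$ be their joint spectral measure for $\Omega$.
Since $X_j^2\subset X_j^*X_j$, we have $\int t_j^{2k}d\mu=\norm{X_j^k\Omega}^2<\infty$ for all $k$.
By H\"older's inequality every product of the $|X_j|$ is defined on $\Omega$, and
\[
\big\||X_1|\cdots|X_n|\Omega\big\|^2=\int t_1^2\cdots t_n^2\,d\mu\le\prod_j\norm{X_j^n\Omega}^{2/n}.
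\]
For $j\ne k$, the partial isometry $u_j$ commutes with $u_k$ and with the spectral projections of $|X_k|$.
Hence the product of the $X_j$ in any order is defined on $\Omega$ and equals $u_1\cdots u_n|X_1|\cdots|X_n|\Omega$.
\end{proof}

\end{document}
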